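# Exponential growth of the three ball constant for the Helmholtz equation: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge and Malinnikova proved that the constant in the three ball inequality for $\Delta u+k^2u=0$ grows exponentially in $k$ on the Euclidean plane, the sphere and the hyperbolic plane. We give a one-page proof that treats the three geometries together and rests on a single energy identity. It gives explicit constants, and a substitution extends it to every dimension.

## 1. Introduction

Let $X$ be the complete simply connected Riemannian manifold of dimension $n\ge2$ and constant curvature $K$. Fix $p\in X$ and put $M_u(R)=\max_{d(x,p)\le R}|u(x)|$. For $\alpha\in(0,1)$, suppose that the three ball inequality

$$M_u(2r)\le C\,M_u(r)^\alpha M_u(4r)^{1-\alpha}\tag{1}$$

holds for all solutions of $\Delta u+k^2u=0$ near the closed ball of radius $4r$ about $p$. How large must $C$ be?

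### Known results

Mangoubi [6, Theorem 3.2] obtained an inequality of this type, for the radii $2r,3r,8r$, with a constant $C_1e^{C_2kr}$. Berge and Malinnikova [1, Theorems 2.2 and 2.9] proved that exponential growth is necessary in (1):

- If $K=0$, then $C\ge c\,e^{d\alpha kr}$ with absolute constants $c,d>0$.
- If $K\ne0$ and $r<\pi/(8\sqrt{|K|})$, then $C\ge c_1^\alpha e^{c_2\alpha kr}$ with $c_1,c_2>0$ depending only on $K$.

They give the proof for $n=2$. It uses the Sturm, Sturm–Picone and Sonin–Pólya theorems, four comparison equations, an estimate for the first zero of a Bessel function, and six auxiliary statements. The cases $K=0$, $K<0$ and $K>0$ are finished separately.

Later papers such as [2, 7] quote the result from [1], and I know of no simpler proof in the literature. Related exponential decay for eigenfunctions on discs and surfaces of revolution is proved by Agmon estimates in [4].

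### The result

**Theorem.** *Let $k,r>0$ with $r\sqrt{|K|}\le\pi/8$. There is a real solution of $\Delta u+k^2u=0$ on $X$ (with the antipode of $p$ removed if $K>0$) such that*

$$M_u(4r)=M_u(2r)\ \ge\ e^{kr/12-2n}\,M_u(r)>0.\tag{2}$$

*Consequently, for every $\alpha\in(0,1)$, the constant in (1) satisfies*

$$C\ \ge\ (e^{-2n})^{\alpha}\,e^{\alpha kr/12}.$$

The consequence follows by inserting (2) into (1). For $n=2$ it gives both theorems of [1] in their full ranges, with $c=c_1=e^{-4}$ and $d=c_2=1/12$. For $K=0$ these same constants work in every dimension, since a planar solution can be regarded as a function on $\mathbb R^n$.

### What is new

The contribution is the proof. We use the same separated solutions $f(\rho)\cos m\theta$ as [1]; in the plane they go back to John [3]. One must show that $f$ is exponentially small on $[0,r]$ and reaches its maximum modulus by $2r$.

We get both facts from one identity, $E'=Qf^2{}^{\,\prime}-Q(f^2)'+Q'f^2=Q'f^2$, where $Q$ is the increasing coefficient of the radial equation, $E$ is its energy, and $\max|f|=1$. The bound $f^2\ge0$ gives the first fact and the bound $f^2\le1$ gives the second. No comparison or oscillation theorem, no property of special functions, and no case distinction on $K$ is needed. The proof also gives $M_u(4r)=M_u(2r)$ exactly in curved space, where [1] bounds the ratio by $1+O(1/m)$.

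The ingredients are classical. The energy is of Sonin's type [9, §7.31]. For $K=0$, inequality (A) below is a known bound for the logarithmic derivative of a Bessel function; compare [8]. Integrating a derivative bound through the arcsine is familiar from eigenvalue estimates such as [5], where the inequality points the other way.

## 2. Proof in dimension two

### Setup

Dividing all distances by $r$ replaces $(r,k,K)$ by $(1,kr,Kr^2)$. So assume $r=1$ and $\sqrt{|K|}\le\pi/8$. In polar coordinates about $p$ the metric is $d\rho^2+s(\rho)^2d\theta^2$, where

$$s''=-Ks,\qquad s(0)=0,\qquad s'(0)=1,$$

and hence $s'^2=1-Ks^2$. Since $\cos\frac\pi4>\frac23$ and $\cosh\frac\pi4<\frac43$,

$$s'>0\ \text{ on }[0,4),\qquad \tfrac23\le s'\le\tfrac43\ \text{ on }[0,2].\tag{3}$$

The function $u=f(\rho)\cos m\theta$ solves the Helmholtz equation if

$$s(sf')'+Qf=0,\qquad Q=k^2s^2-m^2.\tag{4}$$

For real $m\ge0$, let $f$ be the regular solution of (4), given near $0$ by

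$$f=s^m\sum_{j\ge0}b_js^{2j},\qquad b_0>0,\qquad b_{j+1}=\frac{K(m+2j)(m+2j+1)-k^2}{4(j+1)(m+j+1)}\,b_j.\tag{5}$$

The fractions are bounded in $j$, so the series converges for small $\rho$. The linear equation (4) continues $f$ as long as $s>0$. For integer $m$ the function $u$ is smooth at $p$, because in the local coordinate $z=se^{i\theta}$ it equals $\operatorname{Re}(z^m)\sum b_j|z|^{2j}$. Also $M_u(R)=\max_{[0,R]}|f|$.

### The identity

Choose $b_0$ so that $\max_{[0,4]}|f|=1$, and let $a$ be the first point of $[0,4]$ where $|f|=1$. Put

$$E=(sf')^2+Qf^2.$$

By (4),

$$E'=2f'\big(s(sf')'+Qf\big)+Q'f^2=Q'f^2.$$

Since $Q$ increases on $[0,4]$, this gives $0\le E'\le Q'$.

Thus $E$ is nondecreasing. By (5) it starts from $E(0)=0$, so $E\ge0$ on $[0,4]$. Likewise $E-Q$ is nonincreasing. At $a$ it equals $(sf')^2\ge0$, so $E\ge Q$ on $[0,a]$. Written out, these two inequalities are

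$$(sf')^2\ge -Qf^2\quad\text{on }(0,4],\tag{A}$$

$$(sf')^2\ge Q\,(1-f^2)\quad\text{on }(0,a].\tag{B}$$

### The case $k\ge48$

We choose $m$ so that $Q$ changes sign near $3/2$. Let $\sigma=s(3/2)$ and suppose that

$$k\sigma-1\le m\le k\sigma.\tag{6}$$

By (3) we have $1\le\sigma\le2$, and $s$ gains at least $1/6\ge\sigma/12$ on each interval of length $1/4$ in $[0,2]$. Therefore

$$s\le\tfrac{11}{12}\sigma\ \text{ on }[0,\tfrac54],\qquad s\ge\tfrac{13}{12}\sigma\ \text{ on }[\tfrac74,2],\qquad m\ge\tfrac{47}{48}k\sigma.$$

**Location of the maximum.** On $[\frac74,2]$ we have $Q\ge\big(1-(\frac{12}{13})^2\big)k^2s^2\ge(ks/3)^2$. If $a>2$, then $|f|<1$ on this interval, and (B) gives

$$|(\arcsin f)'|\ge k/3.$$

By the mean value theorem, $\arcsin f$ then changes by at least $k/12>\pi$, which is impossible. Hence

$$a\le2.\tag{7}$$

**Exponential growth.** On $(0,\frac54]$ we have $-Q\ge\big((\frac{47}{48})^2-(\frac{11}{12})^2\big)k^2\sigma^2\ge(k\sigma/3)^2$. So (A) gives $s|f'|\ge k\sigma|f|/3$ there. By (5), $f$ and $f'$ are positive for small $\rho>0$. At a first zero of $f'$ in $(0,\frac54]$, the function $f$ would still be positive, contradicting this inequality. Hence

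$$f>0\quad\text{and}\quad\frac{f'}{f}\ge\frac{k\sigma}{3s}\ge\frac k3\qquad\text{on }(0,\tfrac54].\tag{8}$$

Now take $m=\lfloor k\sigma\rfloor$. By (7) and (8),

$$M_u(4)=M_u(2)\ge f(\tfrac54)\ge e^{k/12}f(1)=e^{k/12}M_u(1)>0,$$

which implies (2).

### The case $k<48$

Take $m=0$, so that $Q(0)=0$. If $a>0$, then

$$Q(a)\le E(a)=\int_0^aQ'f^2\,d\rho<Q(a),$$

a contradiction. So $a=0$ and $M_u(1)=M_u(2)=M_u(4)=1$. This gives (2), since $e^{k/12-4}<1$. ∎

## 3. Higher dimensions

Let $n\ge3$, and again rescale to $r=1$. Put $h=n/2-1$. For an integer $\ell\ge0$, the spherical harmonic $Y(\theta)=\operatorname{Re}(\theta_1+i\theta_2)^\ell$ on $\mathbb S^{n-1}$ has $\max|Y|=1$ and $\Delta_{\mathbb S^{n-1}}Y=-\ell(\ell+2h)Y$. We make the standard substitution (used also in [6, §5])

$$u=F(\rho)Y(\theta),\qquad F=s^{-h}f.$$

From $\Delta=\partial_\rho^2+(n-1)(s'/s)\partial_\rho+s^{-2}\Delta_{\mathbb S^{n-1}}$, together with $s''=-Ks$ and $s'^2=1-Ks^2$, we get

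$$s^{h+2}(\Delta+k^2)u=\big[s(sf')'+(\tilde k^2s^2-m^2)f\big]Y,$$

where

$$m=\ell+h,\qquad \tilde k^2=k^2+Kh(h+1).$$

This is (4) again. Define $f$ by (5) with $\tilde k^2$ in place of $k^2$; that construction does not depend on the sign of $\tilde k^2$. In the local coordinates $x=s\theta$ we have $u=\operatorname{Re}(x_1+ix_2)^\ell\sum b_j|x|^{2j}$. So $u$ is a smooth solution, and $M_u(R)=\max_{[0,R]}|F|$.

**The case $k\ge24n$.** Since $|K|h(h+1)\le n^2$, we have $\tilde k\ge k-n\ge48$. Take $\ell=\lfloor\tilde k\sigma-h\rfloor\ge1$. Then (6) holds with $\tilde k$ in place of $k$. So do (7) and (8), whose proofs did not require $m$ to be an integer.

The factor $s^{-h}$ is decreasing, so $|F|\le|F(a)|$ on $[a,4]$. By (7), $M_u(4)=M_u(2)$. On $(0,\frac54]$ we have $F>0$, and (8) and (3) give

$$\frac{F'}{F}=\frac{f'}{f}-\frac{hs'}{s}\ge\frac{\tilde k\sigma-4h}{3s}\ge\frac{(\tilde k-2n)\sigma}{3s}\ge\frac k3-n.$$

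Thus $M_u(2)\ge F(\frac54)\ge e^{k/12-n/4}F(1)=e^{k/12-n/4}M_u(1)>0$, which implies (2).

**The case $k<24n$.** Take $\ell=0$. Then $F'(0)=0$ and $F''+(n-1)(s'/s)F'+k^2F=0$, so

$$(F'^2+k^2F^2)'=-2(n-1)(s'/s)F'^2\le0\quad\text{on }(0,4].$$

Hence $|F|\le F(0)$ there, and $M_u(1)=M_u(2)=M_u(4)>0$. This gives (2), since $e^{k/12-2n}<1$. ∎

## 4. Two remarks

Neither remark is needed for the theorem.

**Other radii.** Let $n=2$ and replace $r,2r,4r$ in (1) by any fixed $0<r_1<r_2<r_3$. If $K>0$, assume $r_3\sqrt K\le\pi/2$; no restriction is needed if $K\le0$. Inequalities (A) and (B) remain true with $[0,r_3]$ in place of $[0,4]$, because $s$ is increasing there.

Fix $\tau\in(r_1,r_2)$ and take $m=\lceil ks(\tau)\rceil$. As $k\to\infty$, $Q\to\infty$ uniformly on $[(\tau+r_2)/2,r_2]$. So (B) gives $a\le r_2$ for large $k$, as before. On $(0,\tau)$, (A) gives $f>0$ and $f'/f\ge k\sqrt{s(\tau)^2/s^2-1}$. Integrating, and then letting $\tau\to r_2$, we obtain

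$$\liminf_{k\to\infty}\frac{\log C}{k}\ \ge\ \alpha\int_{r_1}^{r_2}\sqrt{\frac{s(r_2)^2}{s(\rho)^2}-1}\;d\rho.$$

This covers the radii $2r,3r,8r$ of [6]. For the radii $r,2r,4r$ in the plane, the right side is $\big(2\log(2+\sqrt3)-\sqrt3\big)\alpha r>0.9\,\alpha r$.

**Global eigenfunctions on the sphere.** Suppose that $K>0$ and that $k^2=KN(N+n-1)$ is an eigenvalue, with $N$ a positive integer. We use the notation of Section 3, with $h=0$ if $n=2$. Then $\tilde k^2=K(N+h)(N+h+1)$. Our choice of $\ell$ satisfies either $\ell=0$ or $\ell+h\le\tilde k\sigma\le\tilde k/\sqrt K<N+h+1$, so $\ell\le N$.

The classical spherical harmonic $s^\ell C_{N-\ell}^{(\ell+h+1/2)}(s')\,Y$, where $C_j^{(\lambda)}$ is the Gegenbauer polynomial, has an expansion at $p$ of the same form as $u$. By the recursion in (5) the two are proportional. So at these frequencies the solution in the theorem is an eigenfunction on the whole sphere.
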